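\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Nstar}{N^{\star}}
\newcommand{\Shift}{\mathsf{SHIFT}}
\newcommand{\Cover}{\mathsf{COVER}}
\newcommand{\GASP}{\mathsf{GASP}}
\newcommand{\DOG}{\mathsf{DOG}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\operatorname{box}}

\title{A Short Proof of the Asymptotics of\\ Optimal Degree Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A degree table describes a polynomial code for secure distributed matrix multiplication, and its distinct entries count the servers that the code needs. Byrne, D'Oliveira, and Tait showed that when both partitioning parameters and the security parameter equal $n$, an optimal table has $n^2+3n^{4/3}+O(n^{7/6})$ distinct entries. We give a short proof of their theorem. The lower bound takes one inclusion--exclusion step and the AM--GM inequality, and the upper bound adds the sizes of three boxes. The proof reduces the error term to $O(n)$. It also applies to arbitrary parameters $K$, $L$, and $T$, for which the optimum is $KL+3(KLT^2)^{1/3}+O(K+L+T)$.
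\end{abstract}

\section{Introduction}
\label{sec:introduction}

In secure distributed matrix multiplication (SDMM), the computation of a product $AB$ is delegated to honest but curious servers, and no coalition of $T$ servers may learn anything about the factors. Under the outer-product partitioning, $A$ is cut into row blocks $A_1,\ldots,A_K$ and $B$ into column blocks $B_1,\ldots,B_L$. A polynomial code hides these blocks behind random matrices $R_t$ and $S_t$ by forming
\begin{align*}
f(x)&=\sum_{k=1}^{K}A_kx^{a_k}+\sum_{t=1}^{T}R_tx^{c_t},\\
g(x)&=\sum_{\ell=1}^{L}B_\ell x^{b_\ell}+\sum_{t=1}^{T}S_tx^{d_t}.
\end{align*}
Each server computes one value of $fg$, and the user interpolates to find the products $A_kB_\ell$.

The \emph{degree table} of the code~\cite{GASP} is the addition table of the exponents of $f$ and $g$. Let $\cA,\cB,\cC,\cD\subseteq\mathbb Z_{\ge0}$ be the sets of exponents $a_k,b_\ell,c_t,d_t$, respectively. The \emph{useful} entries form $\cA+\cB$, and the \emph{interference} entries form
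\begin{equation}
\label{eq:X}
\cX=(\cA+\cD)\cup(\cC+\cB)\cup(\cC+\cD).
\end{equation}
The table is \emph{decodable} if $|\cA+\cB|=KL$ and $\cA+\cB$ is disjoint from $\cX$. It is \emph{$T$-secure} if $|\cC|=|\cD|=T$. We call a table with both properties \emph{valid}. Its \emph{recovery threshold} is its number of distinct entries, $KL+|\cX|$, and $\Nstar(K,L,T)$ denotes the least recovery threshold of a valid table.

Byrne, D'Oliveira, and Tait~\cite[Theorem~5]{BDT} proved that
\begin{equation}
\label{eq:BDT}
\Nstar(n,n,n)=n^2+3n^{4/3}+O(n^{7/6}).
\end{equation}
Their lower bound comes from a statement about sumsets~\cite[Theorem~4]{BDT}: any four $n$-element sets of reals with $|\cA+\cB|=n^2$ satisfy $|\cX|\ge3n^{4/3}-O(n^{7/6})$. In this paper, we give short, self-contained proofs of both statements, with $O(n)$ in place of $O(n^{7/6})$.

\subsection{Related Work}

Degree tables and the first $\GASP$ codes are due to D'Oliveira, El Rouayheb, and Karpuk~\cite{GASP}. The family $\GASP_r$ and early lower bounds appear in~\cite{DegreeTables}. Hofmeister, Bitar, and Wachter-Zeh~\cite{CATDOG} built $\GASP_{r,s}$ and $\DOG_{r,s}$ from generalized arithmetic progressions, and also studied tables modulo an integer. The families $\Shift_{r,s}$ and $\Cover_r$ were introduced in~\cite{BDT}. For lower bounds on general linear schemes, which we do not consider, see~\cite{FunctionTables}.

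The closest work is~\cite{BDT}, which contains two lower-bound arguments. The first chooses a frequent entry in each of the blocks $\cA+\cD$ and $\cC+\cB$, and shows that the columns and rows containing them cut out a subtable of $\cC+\cD$ with distinct entries. It gives $|\cX|\ge(KLT^2)^{1/3}$~\cite[Theorem~3]{BDT}. The second gains a factor of $3$ in the balanced case. It partitions $\cX$ by the block in which each value is most frequent, controls the remaining occurrences with two energy lemmas and Cauchy--Schwarz, injects almost all of $\cA\times\cB\times\cC\times\cD$ into the product of the three parts, and ends with AM--GM. The upper bound in~\eqref{eq:BDT} is deduced there from an exact count for $\Shift_{r,s}$.

We borrow the subtable from the first argument. From the second we keep the final use of AM--GM and the fact that a column of $\cA+\cD$ and a row of $\cC+\cB$ share at most one value, which is the content of~\cite[Lemma~1]{BDT}. The table in our upper bound is essentially $\GASP_{r,s}$.

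\subsection{Main Contributions}

\begin{itemize}
\item We observe that the subtable shares few values with each column of $\cA+\cD$ and each row of $\cC+\cB$. As a result, the three pigeonhole estimates behind~\cite[Theorem~3]{BDT} can be added. This gives the factor of $3$ without the partition, the second energy lemma, Cauchy--Schwarz, or the count of quadruples.

\item We prove $\Nstar(n,n,n)=n^2+3n^{4/3}+O(n)$. The upper bound needs no information about how the interference blocks overlap.

\item The same estimates determine $\Nstar(K,L,T)$ up to $O(K+L+T)$ for all parameters.
\end{itemize}

\section{A Motivating Example}
\label{sec:example}

The lower bound is modeled on the following configuration. Let $n=m^3$, and let $H_1\subseteq H_2$ be the subgroups of $\mathbb Z_n$ of orders $m$ and $m^2$. In $\mathbb Z_n^2$, take
\begin{align*}
\cA&=\mathbb Z_n\times\{0\},&\cB&=\{0\}\times\mathbb Z_n,\\
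\cC&=H_1\times H_2,&\cD&=H_2\times H_1.
\end{align*}
Then $\cX$ consists of two strips, $\cA+\cD=\mathbb Z_n\times H_1$ and $\cC+\cB=H_1\times\mathbb Z_n$, and a square, $\cC+\cD=H_2\times H_2$. Each has $m^4$ points. Each strip has $m^3$ points in the square, and the strips are disjoint outside it. Hence
\[
|\cX|=3n^{4/3}-2n.
\]
For arbitrary sets, we will locate a subset of $\cC+\cD$ that plays the role of the square, and then count the points of the other two blocks that lie outside it.

\section{Main Results}
\label{sec:results}

This section collects the statements, and Section~\ref{sec:proofs} proves them. Intervals $[a,b)$ consist of integers, and all implied constants are absolute.

\subsection{An Upper Bound from Boxes}

\begin{definition}
Given a positive integer $P$, called the period, let
\[
\bx(w,h)=\{i+Pj: i\in[0,w),\ j\in[0,h)\}.
\]
\end{definition}

\begin{proposition}
\label{prop:box}
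Let $r,s,u,v$ be positive integers. If $\cA,\cB,\cC,\cD$ lie in translates of $\bx(K,1)$, $\bx(1,L)$, $\bx(r,u)$, $\bx(s,v)$, respectively, with a common period, then
\begin{equation}
\label{eq:box}
|\cX|\le(K+s)v+r(L+u)+(r+s)(u+v).
\end{equation}
A valid table of this form exists whenever $ru\ge T$ and $sv\ge T$.
\end{proposition}

\subsection{A Lower Bound for All Parameters}

\begin{theorem}
\label{thm:lower}
Let $\cA,\cB,\cC,\cD$ be finite nonempty subsets of an abelian group, with $|\cA|=K$, $|\cB|=L$, $|\cC|=|\cD|=T$, and $|\cA+\cB|=KL$. Put $M=(KLT^2)^{1/3}$. Then the set $\cX$ in~\eqref{eq:X} satisfies
\[
|\cX|\ge3M-2T-\frac{9T^2}{M}.
\]
In particular, if $K=L=T=n$, then
\begin{equation}
\label{eq:balanced-lower}
|\cX|\ge3n^{4/3}-2n-9n^{2/3}.
\end{equation}
\end{theorem}

For the group $\mathbb R$, inequality~\eqref{eq:balanced-lower} implies~\cite[Theorem~4]{BDT}. For general abelian groups, Section~\ref{sec:example} shows that its first two terms are best possible.

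\subsection{The Optimum in the Balanced Regime}

The two bounds meet, which gives the main theorem.

\begin{theorem}
\label{thm:balanced}
We have $\Nstar(n,n,n)=n^2+3n^{4/3}+O(n)$.
\end{theorem}

\subsection{Two Complements}

Neither of the next two results is needed for Theorem~\ref{thm:balanced}. The first removes the assumption that the parameters are equal.

\begin{corollary}
\label{cor:general}
Uniformly in the positive integers $K$, $L$, and $T$,
\[
\Nstar(K,L,T)=KL+3(KLT^2)^{1/3}+O(K+L+T).
\]
\end{corollary}

The second recovers the conclusion of~\cite{BDT} that $\Shift_{r,s}$ attains the balanced optimum asymptotically, along with its exact threshold. To recall the construction, let $1\le r<s\le\min\{T,K+1\}$ and $P=K+r$. Write
\[
T=(u-1)r+\rho=(v-1)s+\sigma
\]
with $1\le\rho\le r$ and $1\le\sigma\le s$, and put $e=\rho+\sigma-1$. In $\Shift_{r,s}$, the sets $\cC$ and $\cD$ consist of the $T$ smallest elements of $\bx(r,u)$ and $\bx(s,v)$, respectively, and
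\begin{align*}
\cA&=(u-2)P+[r,P),\\
\cB&=vP+e-r+\bx(1,L).
\end{align*}
The formula below is a rearrangement of~\cite[Theorem~1]{BDT}. We write $x_+=\max\{x,0\}$.

\begin{proposition}[\cite{BDT}]
\label{prop:shift}
The table $\Shift_{r,s}$ is valid, and its recovery threshold is
\begin{multline*}
KL+(u-2)(r+s-1)+vP+e+(L-1)r+\rho\\
+(u-v-1)_+\min\{K-s+1,(r-e)_+\}.
\end{multline*}
For large $K=L=T=n$, the choice $r=\lceil n^{1/3}\rceil$, $s=r^2$ has threshold $n^2+3n^{4/3}+O(n)$.
\end{proposition}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{The Upper Bound}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
The set $\bx(w,h)$ has at most $wh$ elements, and exactly $wh$ if $w\le P$. Moreover,
\[
\bx(w,h)+\bx(w',h')=\bx(w+w'-1,h+h'-1).
\]
Thus the three terms of~\eqref{eq:box} bound $|\cA+\cD|$, $|\cC+\cB|$, and $|\cC+\cD|$, respectively.

For existence, take $P=\max\{K,r,s\}$, $\cA=\bx(K,1)$, and $\cB=\bx(1,L)$. Let $\cC$ and $\cD$ be any $T$-element subsets of $PL+\bx(r,u)$ and $PL+\bx(s,v)$. The $KL$ useful entries are distinct and smaller than $PL$, and every interference entry is at least $PL$.
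\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with a consequence of $|\cA+\cB|=KL$.
\begin{quote}
$(*)$ A translate of $\cA$ or $-\cA$ meets a translate of $\cB$ or $-\cB$ in at most one point.
\end{quote}
Indeed, the difference of two common points can be written as $a-a'=b'-b$ with $a,a'\in\cA$ and $b,b'\in\cB$. Then $a+b=a'+b'$, so $a=a'$ and the points coincide.

Call the $T$ sets $\cA+d$, indexed by $d\in\cD$, \emph{columns}, and the $T$ sets $c+\cB$, indexed by $c\in\cC$, \emph{rows}. Choose a point $y$ lying in the largest number of columns, say $p$, and a point $z$ lying in the largest number of rows, say $q$. The indices of these columns and rows form the sets
\[
\cD_0=\cD\cap(y-\cA),\qquad\cC_0=\cC\cap(z-\cB),
\]
of sizes $p$ and $q$. Let $\cS=\cC_0+\cD_0\subseteq\cX$. Since the sum $(z-b)+(y-a)$ determines $a$ and $b$, we have $|\cS|=pq$.

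The set $\cS$ is a union of $p$ translates of $\cC_0$, each contained in a translate of $-\cB$. By $(*)$, every column has at most $p$ points in $\cS$. Symmetrically, every row has at most $q$ points in $\cS$. Again by $(*)$, each column meets each row at most once. So if $\alpha(x)$ and $\beta(x)$ count the columns and the rows containing $x$, then, summing over $x\in\cX\setminus\cS$,
\begin{gather*}
\sum\alpha(x)\ge T(K-p),\qquad\sum\beta(x)\ge T(L-q),\\
\sum\alpha(x)\beta(x)\le T^2.
\end{gather*}
The choice of $p$ and $q$ gives $(1-\alpha(x)/p)(1-\beta(x)/q)\ge0$, which is the familiar inclusion--exclusion inequality
\[
1\ge\frac{\alpha(x)}{p}+\frac{\beta(x)}{q}-\frac{\alpha(x)\beta(x)}{pq}.
\]
Summing it over $\cX\setminus\cS$ and adding $|\cS|=pq$, we obtain
\begin{equation}
\label{eq:key}
|\cX|\ge\frac{KT}{p}+\frac{LT}{q}+pq-2T-\frac{T^2}{pq}.
\end{equation}
The first three terms have product $M^3$, so their sum is at least $3M$ by AM--GM.

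To bound the last term, we may assume $|\cX|\le3M$, since otherwise the theorem holds. The columns have total size $KT$ and cover each point of $\cX$ at most $p$ times, so $KT\le3Mp$. Likewise, $LT\le3Mq$. Multiplying gives $pq\ge M/9$, and hence $T^2/(pq)\le9T^2/M$.
\end{proof}

\subsection{The Balanced Regime}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
A valid table has $n^2+|\cX|$ distinct entries, so~\eqref{eq:balanced-lower} gives the lower bound. For the upper bound, let $m=\lceil n^{1/3}\rceil$ and apply Proposition~\ref{prop:box} with $r=v=m$ and $s=u=m^2$. Since $n\le m^3$, we obtain a valid table with
\begin{equation}
\label{eq:balanced-upper}
|\cX|\le3m^4+4m^3+m^2=3n^{4/3}+O(n),
\end{equation}
as required.
\end{proof}

\subsection{Proofs of the Complements}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $M=(KLT^2)^{1/3}$, and suppose first that $T\le KL$. Then $T\le M$, so Theorem~\ref{thm:lower} gives $\Nstar(K,L,T)\ge KL+3M-11T$. The real numbers
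\[
r=\frac ML,\qquad u=\frac{LT}{M},\qquad s=\frac{KT}{M},\qquad v=\frac MK
\]
satisfy $ru=sv=T$ and make the right side of~\eqref{eq:box} equal to $3M+4T+T^2/M\le3M+5T$. Their cubes are $KT^2/L^2$, $L^2T/K$, $K^2T/L$, and $LT^2/K^2$, so each of the four numbers is at most $\max\{K,L,T\}$. Rounding them up therefore increases the right side of~\eqref{eq:box} by $O(K+L+T)$, and Proposition~\ref{prop:box} gives the upper bound.

If $T>KL$, then $M<T$, and it suffices to show that $KL\le\Nstar(K,L,T)\le KL+3T$. The first inequality is trivial. For the second, follow $\GASP_{\mathrm{big}}$~\cite{GASP} and take $\cA=[0,K)$, $\cB=\{0,K,\ldots,(L-1)K\}$, and $\cC=\cD=KL+[0,T)$. This table is valid, and its entries lie in $[0,2KL+2T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Note that $u\ge2$, that $[0,s)\subseteq\cD$, and that $r+s-1\le P$. Put $t=(u+v-2)P+e$. The definitions give
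\[
\min(\cA+\cB)=t=\max\cC+\max\cD+1
\]
and $\max\cA<\max\cC$, so $\cA+\cB$ lies above $(\cA\cup\cC)+\cD$. Modulo $P$, the set $\cB$ is constant, the elements of $\cA$ have distinct residues in $[r,P)$, and those of $\cC$ have residues in $[0,r)$. Hence the useful entries are distinct and avoid $\cC+\cB$, so the table is valid. For the stated balanced parameters, with $m=\lceil n^{1/3}\rceil$, we have $u\le m^2$ and $v\le m$. Proposition~\ref{prop:box} then gives~\eqref{eq:balanced-upper}, which together with~\eqref{eq:balanced-lower} proves the last assertion.

For the exact count, observe that $\cA$ fills the last gap of $\cC$. Thus $\cA\cup\cC$ is the union of $\bx(r,u-2)$ and the interval $(u-2)P+[0,P+\rho)$. Consecutive elements of $\cD$ differ by at most $P$, so adding $\cD$ to this interval gives all of $[(u-2)P,t)$. The elements of $(\cA\cup\cC)+\cD$ below $(u-2)P$ form $\bx(r+s-1,u-2)$. Therefore $(\cA\cup\cC)+\cD$ is $[0,t)$ with the gaps
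\[
G_i=[iP-(K-s+1),\,iP),\qquad1\le i\le u-2,
\]
removed, and it has $(u-2)(r+s-1)+vP+e$ elements.

The block $\cC+\cB$ consists of the disjoint intervals
\[
I_i=[iP+e-r,\,iP+e),\qquad v\le i\le u+v+L-2,
\]
with the last one shortened to its first $\rho$ elements. The last $L$ intervals lie above $t$ and add $(L-1)r+\rho$ entries. The others lie in $[0,t)$. Since $1\le e\le r+s-1$, the only gap that $I_i$ can meet is $G_i$. Both sets exist for $(u-v-1)_+$ indices $i$, and for each of these they share $\min\{K-s+1,(r-e)_+\}$ points. Adding these counts to $KL$ gives the formula.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GASP}
R.~G.~L. D'Oliveira, S.~El~Rouayheb, and D.~Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, 2020, arXiv:1812.09962.

\bibitem{BDT}
J.~Byrne, R.~G.~L. D'Oliveira, and M.~Tait, ``Improved degree tables for secure distributed matrix multiplication,'' 2026, arXiv:2609.06789.

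\bibitem{DegreeTables}
R.~G.~L. D'Oliveira, S.~El~Rouayheb, D.~Heinlein, and D.~Karpuk, ``Degree tables for secure distributed matrix multiplication,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~2, no.~3, 2021, arXiv:2106.09816.

\bibitem{CATDOG}
C.~Hofmeister, R.~Bitar, and A.~Wachter-Zeh, ``CAT and DOG: Improved codes for private distributed matrix multiplication,'' 2025, arXiv:2501.12371.

\bibitem{FunctionTables}
R.~G.~L. D'Oliveira, G.~Gaggero, A.~Jaramillo~Gil, H.~H. L\'opez, C.~Mart\'inez-Reyes, and D.~Vaghasiya, ``Function tables for secure distributed matrix multiplication,'' 2026, arXiv:2609.08154.

\end{thebibliography}

\end{document}
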